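\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Bounded symplectomorphisms of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Lalonde and L. Polterovich call a symplectomorphism bounded if conjugation by it moves all Hamiltonian diffeomorphisms a uniformly bounded Hofer distance. Their bounded isometry conjecture describes such maps in the identity component. We study the other components, and prove that on every closed monotone symplectic four-manifold a bounded symplectomorphism acts trivially on homology. It follows that on $S^2\times S^2$, and on every other del Pezzo surface of degree at least five, the bounded symplectomorphisms are exactly the Hamiltonian ones.
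\end{abstract}

\section{Introduction and main results}

\paragraph{Preliminaries}
Let $(M,\omega)$ be a closed connected symplectic manifold, and write $\varphi_H^t$ for the flow of a Hamiltonian $H$. The group $\Ham(M)$ of time-one maps carries the bi-invariant \textbf{Hofer metric} \cite{Ho}
$$d(\varphi,\psi):=\inf\Big\{\int_0^1(\max_M H_t-\min_M H_t)\,dt \;:\; \varphi_H^1=\varphi\psi^{-1}\Big\}.$$
The full symplectomorphism group $\Symp(M)$ acts on $\Ham(M)$ by conjugation, and this action is isometric. An element $g\in\Symp(M)$ is \textbf{bounded} if
$$\sup_{\varphi\in\Ham(M)}d(\varphi,\,g\varphi g^{-1})<\infty .$$
The bounded elements form a normal subgroup $\BI(M)$. It contains $\Ham(M)$, since for Hamiltonian $g$ the supremum is at most $2d(g,\mathrm{id})$.

The problem of determining $\BI(M)$ goes back to F. Lalonde and L. Polterovich \cite{LP}. They conjectured that a bounded element of the identity component of $\Symp(M)$ is Hamiltonian, and proved this for products of surfaces. Further cases are due to F. Lalonde and C. Pestieau \cite{LPe}, Z. Han \cite{Han}, and C. Campos-Apanco and A. Pedroza \cite{CP}.

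When $M$ is simply connected, the identity component equals $\Ham(M)$ and the conjecture is empty. The whole problem is then to decide which symplectic mapping classes are bounded. The first example is the exchange of the two factors of the monotone $S^2\times S^2$, which represents the Dehn twist along the antidiagonal. The usual way to prove that $g$ is unbounded is to find a rigid Lagrangian submanifold that $g$ displaces, but the exchange preserves both the antidiagonal and the Clifford torus. As far as we know, even this example has not been decided.

\paragraph{Main results}
Let $(X,\omega)$ be a closed connected symplectic four-manifold which is \textbf{monotone}, scaled so that $[\omega]=c_1(X)$. Such a manifold is a del Pezzo surface: it is $S^2\times S^2$ or a blow-up of $\mathbb{CP}^2$ in at most eight points (see \cite{Sa} for a survey). Its \textbf{degree} is $c_1(X)^2$.

\begin{thm}\label{thm1}
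Let $X$ be a closed monotone symplectic four-manifold, and suppose that $g\in\Symp(X)$ acts nontrivially on $H_2(X;\mathbb Z)$. Then there are an autonomous Hamiltonian $H$ and a constant $c>0$ such that
$$d(\varphi_H^n,\,g\varphi_H^ng^{-1})\ge cn\qquad\text{for all } n\ge1 .$$
\end{thm}

The proof uses the quasi-states of M. Entov and L. Polterovich \cite{EP1,EP2}, in the bulk-deformed version of K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono \cite{FOOO2}. We test them on the exotic tori of R. Vianna \cite{Vi}, whose disk potentials are governed by the wall-crossing formula of J. Pascaleff and D. Tonkonog \cite{PT}. As in \cite{FOOO1}, special values of the bulk parameter push a critical point of the potential from a monotone torus to a nearby non-monotone one. If $g$ were bounded, these special values would be symmetric under $g$ for all the tori at once. We rule this out with the unit equation over a function field.

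\begin{corollary}
Every bounded symplectomorphism of $X$ acts trivially on homology. In particular, the Dehn twist along any Lagrangian sphere in $X$ is unbounded. If $X$ has degree at least five, then
$$\BI(X)=\Ham(X),$$
and conjugation embeds $\pi_0\Symp(X)$ into the quasi-isometry group of $(\Ham(X),d)$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm1}, and a Dehn twist acts on $H_2(X)$ as a reflection. In degree at least five, the group of homologically trivial symplectomorphisms is connected \cite{Gr,Ev,LLW}. It equals $\Ham(X)$ because $X$ is simply connected. Finally, $\BI(X)$ is by definition the kernel of the map from $\Symp(X)$ to the quasi-isometry group.
\end{proof}

\begin{remark}
In degree at most four there are non-Hamiltonian symplectomorphisms that act trivially on homology \cite{Se1}. They preserve all the quasi-states used below, and we do not decide whether they are bounded.
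\end{remark}

\section{Disk potentials and quasi-states with a $B$-field}

This section collects the Floer theory that we need. Homology has integer coefficients unless we say otherwise, and $[x]_+:=\max(x,0)$.

A \textbf{root} is a class $\alpha\in H_2(X)$ with $\alpha^2=-2$ and $c_1(\alpha)=0$. The image of $\Symp(X)$ in $\mathrm{Aut}\,H_2(X)$ is the Weyl group, which is generated by the reflections in the roots \cite{Se1,LW}. There are no roots for $\mathbb{CP}^2$ and its one-point blow-up, so we exclude these two manifolds from now on. In degree six the root system is $A_2\times A_1$, and the Weyl group has two orbits of roots. In all other cases it has one orbit \cite{Ma}.

For a field $F\supset\mathbb C$, a \textbf{$B$-field} is a homomorphism $B:H_2(X)\to F^*$. It defines a quantum product on $H^*(X;F)$ by
$$a*_Bb=\sum_{A\in H_2(X)}B(A)\,(a*b)_A,$$
where $(a*b)_A$ is given by the three-point Gromov--Witten invariants in class $A$. The sum is finite by monotonicity. For $g\in\Symp(X)$, the pullback $g^*$ is an isomorphism from $*_B$ to $*_{B\circ g_*}$ that fixes $c_1$. Hence the operators $c_1*_B$ and $c_1*_{B\circ g_*}$ have the same characteristic polynomial. An eigenvalue is \textbf{simple} if it is a simple zero of this polynomial.

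\paragraph{Disk potentials}
Let $L\subset X$ be an oriented monotone Lagrangian torus with the standard spin structure. The intersection form is negative definite on the kernel of $[\omega]$, so $[L]=0$. Thus we have an exact sequence
$$0\to H_2(X)\to H_2(X,L)\xrightarrow{\ \partial\ }H_1(L)\to0 .$$
For $\beta,\beta'\in H_2(X,L)$, let $\langle\beta,\beta'\rangle$ be the intersection number of $\partial\beta$ and $\partial\beta'$ in $L$. We use the same brackets for classes in $H_1(L)$.

We write a character $z:H_2(X,L)\to F^*$ as $\beta\mapsto z^\beta$, and call its restriction to $H_2(X)$ the $B$-field of $z$. The \textbf{disk potential} is the finite sum
$$W_L(z):=\sum_\beta n_\beta z^\beta,$$
where $n_\beta$ counts the holomorphic disks of Maslov index two in class $\beta$ through a generic point of $L$. A character is \textbf{critical} if it is a critical point of $W_L$ among the characters with the same $B$-field.

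We need the following facts from monotone Floer theory, with each disk of class $\beta$ weighted by $z^\beta$ (see \cite{BC}, Section 6 of \cite{Au} and Section 2 of \cite{Sh}). If $z$ is critical, then $HF(L,z)\ne0$. The closed--open map
\begin{equation}\label{eq:CO}
(H^*(X;F),*_B)\to HF(L,z)
\end{equation}
is a unital ring homomorphism that sends $c_1$ to $W_L(z)\cdot1$. Therefore $W_L(z)$ is an eigenvalue of $c_1*_B$, and the idempotent of its generalized eigenspace is sent to $1$.

\paragraph{Mutations}

\begin{definition}[\cite{PT}]
A \textbf{seed} consists of an oriented monotone Lagrangian torus $L$ and finitely many embedded Lagrangian disks $D_j$ attached cleanly to $L$ along their boundaries. The interiors of the disks are disjoint from $L$ and from each other, and the boundaries are distinct simple closed geodesics of a flat metric on $L$.
\end{definition}

Each disk co-orients its boundary in $L$, and so acquires an orientation. We also write $D_j$ for its class in $H_2(X,L)$.

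A seed can be \textbf{mutated} at any of its disks $D_k$, and the result is again a seed $(L',\{D_j'\})$. We use the following properties from Section 4 of \cite{PT}. The construction of the new disks there is based on \cite{STW}, and (M3) is P. Seidel's computation in Section 11 of \cite{Se2}.
\begin{enumerate}
\item[(M1)] There is a Liouville domain $U\subset X$ that deformation retracts to $L\cup D_k$ and contains $L$ and $L'$ as exact Lagrangians. The disk $D_k'$ lies in $U$, and for $j\ne k$ the disks $D_j'$ and $D_j$ agree outside $U$.
\item[(M2)] There is an identification $H_1(L')=H_1(L)$, compatible with the intersection forms and with the maps to $H_1(U)$, under which $\partial D_k'=-\partial D_k$ and $\partial D_j'=\partial D_j+[\langle D_k,D_j\rangle]_+\partial D_k$ for $j\ne k$.
\item[(M3)] Let $\rho,\rho'$ be $\mathbb C^*$-local systems on $L,L'$ with $\rho(\partial D_k)\neq-1$ and
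$$\rho'(\gamma)=\rho(\gamma)\,(1+\rho(\partial D_k))^{-\langle\partial D_k,\gamma\rangle}\qquad\text{for all }\gamma\in H_1(L).$$
Then the Floer cohomology of $(L,\rho)$ and $(L',\rho')$ in $U$ is nonzero.
\end{enumerate}

The group $H_2(U)$ is generated by $[L]$, so $H_2(X,U)$ is an extension of $H_1(U)\cong\mathbb Z$ by $H_2(X)$. It follows that $H_2(X,L)$ is the fibre product of $H_2(X,U)$ and $H_1(L)$ over $H_1(U)$, and likewise for $L'$. This identifies $H_2(X,L')$ with $H_2(X,L)$, by an isomorphism that is the identity on $H_2(X)$. By (M1) and (M2),
\begin{equation}\label{eq:disks}
D_k'=-D_k,\qquad D_j'=D_j+[\langle D_k,D_j\rangle]_+D_k\quad(j\ne k).
\end{equation}
For a character $z$ with $z^{D_k}\ne-1$, define its \textbf{mutation} $z'$ by
\begin{equation}\label{eq:char}
z'^{\,\beta}:=z^\beta\,(1+z^{D_k})^{-\langle D_k,\beta\rangle}.
\end{equation}
It has the same $B$-field as $z$.

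For the trivial $B$-field, the next lemma is the wall-crossing formula of \cite{PT}. We follow their argument, except that we filter the Floer differential by area instead of by the intersection number with a divisor.

\begin{lemma}\label{lem:wall}
We have $W_{L'}(z')=W_L(z)$. In particular, $z'$ is critical if $z$ is.
\end{lemma}

\begin{proof}
This is an identity of rational functions, so we may take $F=\mathbb C$. Extend the $B$-field of $z$ to a character $\hat B$ of $H_2(X,U)$. Then $z^\beta=\hat B(\beta)\rho(\partial\beta)$ and $z'^{\,\beta}=\hat B(\beta)\rho'(\partial\beta)$ for local systems $\rho$ and $\rho'$. Since $D_k$ vanishes in $H_2(X,U)$, they are related as in (M3).

Make $L$ and $L'$ transverse, and fix an almost complex structure of contact type on a collar of $\partial U$. By the monotonicity lemma, there is $\hbar\in(0,1)$ such that a holomorphic curve crossing the collar has area at least $\hbar$. The negative Liouville flow moves each torus by a Hamiltonian isotopy. After applying it, we may assume that the tori avoid the collar and that the actions $\mathcal A(x)$ of the points $x\in L\cap L'$, computed in $U$, differ by less than $\hbar$.

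A holomorphic strip $v$ in $X$ from $x$ to $y$ has area $\mathcal A(x)-\mathcal A(y)+j(v)$. Here $j:H_2(X,U)\to\mathbb R$ is the relative class defined by $\omega$ and the Liouville form. It takes integer values, because $H_2(X,L)$ surjects onto $H_2(X,U)$ and on $H_2(X,L)$ it is half the Maslov index. Hence $j(v)\ge0$, with equality exactly when $v$ lies in $U$.

Let $\partial_i$ count the rigid strips with $j(v)=i$, weighted by $\hat B(v)$ and the two holonomies. The square of the Floer differential is the difference of the disk potentials \cite{Oh}, and the disks of Maslov index two have $j=1$. Both $j$ and the weights are preserved under breaking and bubbling. The part of this identity with $j=1$ is therefore
$$\partial_0\partial_1+\partial_1\partial_0=\pm\big(W_L(z)-W_{L'}(z')\big)\,\mathrm{id}.$$
Since $\hat B$ equals $1$ on strips in $U$, the map $\partial_0$ is the Floer differential in $U$. Its cohomology is nonzero by (M3), so the scalar on the right vanishes.

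For the last statement, note that $z\mapsto z'$ is a local isomorphism preserving the $B$-field.
\end{proof}

Starting from Vianna's almost toric fibrations \cite{Vi}, Pascaleff and Tonkonog construct the following \textbf{initial seeds} (Section 4 of \cite{PT}). In a positive basis of $H_1(L)$, we list the potential for the trivial $B$-field and the classes $\partial D_j$. A subscript denotes a multiplicity, and degree $8$ means $S^2\times S^2$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l|c}
degree & $W_L$ & $\partial D_j$ & $w_0$\\ \hline
8 & $x+y+\frac1x+\frac1y$ & $(-1,1),(-1,-1),(1,-1),(1,1)$ & $4$\\
7 & $x+y+\frac1x+\frac1{xy}+\frac1y$ & $(-1,1),(-1,-1),(0,-1),(1,0),(1,1)$ & $4.72\ldots$\\
6 & $x+xy+y+\frac1x+\frac1{xy}+\frac1y$ & $(0,1),(-1,0),(-1,-1),(0,-1),(1,0),(1,1)$ & $6$\\
5 & $(1+x+y)(1+\frac1x)(1+\frac1y)-3$ & $(1,0)_2,(0,1),(-1,1),(-1,0),(0,-1)_2$ & $\frac{5+5\sqrt5}{2}$\\
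4 & $(1+x)^2(1+y)^2/(xy)-4$ & $(1,0)_2,(0,1)_2,(-1,0)_2,(0,-1)_2$ & $12$\\
3 & $(1+x+y)^3/(xy)-6$ & $(1,0)_3,(-1,1)_3,(0,-1)_3$ & $21$\\
2 & $(1+x+y)^4/(xy)-12$ & $(1,0)_4,(-1,1)_2,(0,-1)_4$ & $52$\\
1 & $(1+x+y)^6/(xy^2)-60$ & $(1,0)_3,(-1,1)_2,(0,-1)_6$ & $372$
\end{tabular}
\end{center}

In the first three rows, $L$ is the monotone toric fibre and the disks lie over the segments to the vertices of the moment polygon. There $D_j=\beta_{j+1}-\beta_j$, with cyclic indices, where $\beta_1,\beta_2,\dots$ are the basic holomorphic disks in the order of the monomials.

Each of these potentials is proper and strictly convex as a function of $(\log x,\log y)\in\mathbb R^2$, with positive definite Hessian. So it has a unique critical point with $x,y>0$, and this point is nondegenerate. The last column gives the critical value $w_0$. In every case $w_0$ is a simple eigenvalue of the undeformed operator $c_1*$, namely its largest one \cite{CM,HKLY}. For reference, the other eigenvalues are $0,-4$ in degree $8$; $-1$ and a non-real pair in degree $7$; $-2,-3$ in degree $6$; $-3,\frac{5-5\sqrt5}{2}$ in degree $5$; and $-4,-6,-12,-60$ in degrees $4,3,2,1$ respectively.

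\paragraph{Quasi-states}
Let $\Lambda$ be the universal Novikov field over $\mathbb C$, with variable $q$, valuation $\val$ and valuation ring $\Lambda_0$. A $\Lambda^*$-valued character is \textbf{unitary} if all its values have valuation zero. A unitary $B$-field is the exponential of a bulk class in $H^2(X;\Lambda_0)$. After rescaling each $H^{2k}$ by a power of $q$, the bulk-deformed product of \cite{FOOO2} becomes $*_B$.

Let $B$ be unitary and let $w$ be a simple eigenvalue of $c_1*_B$. Its eigenline is a field factor $\Lambda e$ of the quantum cohomology. By Theorem 1.1 of \cite{FOOO2}, the spectral invariants of $e$ give a homogeneous quasimorphism $\mu_{B,w}$ on the universal cover of $\Ham(X)$. Let $\zeta_{B,w}:C^\infty(X)\to\mathbb R$ be the associated \textbf{quasi-state}. We scale $\mu_{B,w}$ so that it equals $\zeta_{B,w}(H)$ on the path $\{\varphi^t_H\}_{t\in[0,1]}$ of an autonomous $H$ with mean zero. Then $|\mu_{B,w}|$ is at most the Hofer length. The construction is natural, so
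\begin{equation}\label{eq:nat}
\zeta_{B\circ g_*,w}(H\circ g)=\zeta_{B,w}(H)\qquad\text{for all }g\in\Symp(X).
\end{equation}
A closed set $Y$ is \textbf{superheavy} for $\zeta$ if $\min_YH\le\zeta(H)\le\max_YH$ for all $H$. Two superheavy sets for the same quasi-state must intersect.

Let $N$ be the set of $g\in\Symp(X)$ such that $d(\varphi_H^n,g\varphi_H^ng^{-1})=o(n)$ for every autonomous $H$. Since conjugation is isometric, $N$ is a normal subgroup of $\Symp(X)$.

\begin{lemma}\label{lem:inv}
If $g\in N$, then $\zeta_{B\circ g_*,w}=\zeta_{B,w}$ for all $B$ and $w$ as above.
\end{lemma}

\begin{proof}
We first check that the restriction of $\mu_{B,w}$ to $\pi_1\Ham(X)$ does not depend on $(B,w)$. Up to a universal sign, its value on a loop $\gamma$ is the valuation of the scalar by which the Seidel element of $\gamma$ acts on $\Lambda e$ (see \cite{EP1}, and Part 6 of \cite{FOOO2} for the version with bulk).

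By monotonicity, the coupling class and the vertical Chern class of the fibration defined by $\gamma$ differ by the same constant $I(\gamma)$ on all section classes. So after the rescaling above, the Seidel element is $q^{I(\gamma)}s(\gamma)$ with $s(\gamma)\in H^*(X;\Lambda_0)$. The same holds for $\gamma^{-1}$, with $I(\gamma^{-1})=-I(\gamma)$. Hence multiplication by $s(\gamma)$ is invertible over $\Lambda_0$, and its eigenvalues have valuation zero. The valuation in question is therefore $I(\gamma)$, as claimed.

Consequently, $r:=\mu_{B,w}-\mu_{1,w_0}$ descends to a homogeneous quasimorphism on $\Ham(X)$, and $|r(\varphi)|\le2d(\varphi,\mathrm{id})$. For an autonomous $H$ we have $\varphi_{H\circ g}^n=g^{-1}\varphi_H^ng$, so
$$n\,|r(\varphi_H^1)-r(\varphi^1_{H\circ g})|\le2d(\varphi_H^n,g^{-1}\varphi_H^ng)+O(1)=o(n).$$
Thus $\zeta_{B,w}-\zeta_{1,w_0}$ is invariant under $g$. By (\ref{eq:nat}) so is $\zeta_{1,w_0}$, and hence so is $\zeta_{B,w}$. Another application of (\ref{eq:nat}) finishes the proof.
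\end{proof}

Let $L$ be a monotone torus. For small $u\in H^1(L;\mathbb R)$, let $L(u)$ be the graph of a constant one-form in a Weinstein neighborhood of $L$, chosen so that a class $\beta$ has area $\omega(\beta)+u(\partial\beta)$ relative to $L(u)$. These tori are pairwise disjoint. The next lemma is an instance of Fukaya's trick \cite{Fu}.

\begin{lemma}\label{lem:heavy}
There is a neighborhood $V$ of $0$ in $H^1(L;\mathbb R)$ with the following property. Let $z$ be a $\Lambda^*$-valued critical character with $B$-field $B$. Suppose that $\val z^\beta=u(\partial\beta)$ for some $u\in V$ and all $\beta$, and that $w=W_L(z)$ is a simple eigenvalue of $c_1*_B$. Then $L(u)$ is superheavy for $\zeta_{B,w}$.
\end{lemma}

\begin{proof}
Choose diffeomorphisms $\psi_u$ of $X$ with $\psi_u(L)=L(u)$ that converge to the identity in $C^1$ as $u\to0$. Fix a compatible almost complex structure $J_0$. Take $V$ so small that $\psi_u^*J$ is $\omega$-tame for all $u\in V$ and all compatible $J$ near $J_0$, and choose such a $J$ generically.

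The map $\psi_u$ identifies the $J$-holomorphic disks on $L(u)$ with the $\psi_u^*J$-holomorphic disks on the monotone torus $L$, and likewise for spheres. In particular, every nonconstant disk on $L(u)$ has Maslov index at least two. So $L(u)$ is weakly unobstructed for every unitary character, and its disks are counted by the same numbers $n_\beta$.

Write $z^\beta=q^{u(\partial\beta)}z_0^\beta$. Then $z_0$ is unitary and has $B$-field $B$. A disk of class $\beta$ on $(L(u),z_0)$ has weight
$$q^{\omega(\beta)+u(\partial\beta)}z_0^\beta=q^{\omega(\beta)}z^\beta .$$
Hence the Floer cohomology and the closed--open map of $(L(u),z_0)$ are those of $(L,z)$. By (\ref{eq:CO}), the idempotent $e$ has nonzero image. Theorem 1.6 of \cite{FOOO2} (over $\Lambda_0$; see Remark 1.5 there) states that a Lagrangian is superheavy for the unit of a field factor whenever this unit has nonzero image under the closed--open map.
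\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix $g\in N$ and $\xi\in H^2(X;\mathbb Z)$. Consider the two families of $B$-fields
$$B(A)=t^{\xi(A)},\qquad \tilde B(A)=t^{\xi(g_*A)} .$$
Both are trivial at $t=1$. The positive critical point of the initial seed is nondegenerate, so near $t=1$ it extends to critical characters $z$ and $\tilde z$ with $B$-fields $B$ and $\tilde B$. Their values are germs of algebraic functions of $t$.

The germs $W_L(z)$ and $W_L(\tilde z)$ are zeros of the same characteristic polynomial, and at $t=1$ both equal its simple zero $w_0$. So they are the same germ $w$, and $w$ is a simple eigenvalue.

Let $K$ be the field generated over $\mathbb C(t)$ by the values of $z$ and $\tilde z$. It is the function field of a smooth projective curve $C$. Let $S\subset C$ be the set of zeros and poles of $t$. By a \textbf{unit} we mean an element of $K^*$ with no zeros or poles outside $S$.

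From now on, all seeds are obtained from the initial seed by mutations. We carry $z$ and $\tilde z$ along by (\ref{eq:char}) and keep their names. This is always possible, because their values at $t=1$ remain positive. By Lemma \ref{lem:wall}, on every seed they are $K^*$-valued critical characters with critical value $w$.

\begin{lemma}\label{lem:ratio}
For every seed and every disk $D$ of it, both $\tilde z^D/z^D$ and $(1+\tilde z^D)/(1+z^D)$ are units.
\end{lemma}

\begin{proof}
Let $L$ be the torus of the seed, let $P\in C\setminus S$, and let $s$ be a local parameter at $P$. For $\epsilon>0$, the substitution $s\mapsto q^\epsilon$ embeds $K\subset\mathbb C((s))$ into $\Lambda$, with $\val=\epsilon\ord_P$. The $B$-fields become unitary because $\ord_Pt=0$. Hence $\val z^\beta=u(\partial\beta)$ and $\val\tilde z^\beta=\tilde u(\partial\beta)$ for some $u,\tilde u\in H^1(L;\mathbb R)$. These classes lie in $V$ when $\epsilon$ is small.

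By Lemma \ref{lem:heavy}, $L(u)$ is superheavy for $\zeta_{B,w}$ and $L(\tilde u)$ is superheavy for $\zeta_{\tilde B,w}$. The two quasi-states agree by Lemma \ref{lem:inv}. So the tori intersect, which forces $u=\tilde u$. As $P$ was arbitrary, $\tilde z^\beta/z^\beta$ is a unit for every seed and every $\beta$.

Since $\partial D$ is primitive, there is $\beta$ with $\langle D,\beta\rangle=-1$. Mutation at $D$ multiplies $\tilde z^\beta/z^\beta$ by $(1+\tilde z^D)/(1+z^D)$, so this factor is a unit too.
\end{proof}

\begin{remark}
This already settles the exchange of the factors of $S^2\times S^2$. For a suitable $\xi$, the values of $z$ on $\beta_1,\dots,\beta_4$ are $1,t,1,t$, and those of $\tilde z$ are $t,1,t,1$. After mutating at $D_1$ and then at $D_4$, we find
$$1+z^{D_3}=\frac{(t+1)(t^3+5t^2+6t+1)}{t},\qquad 1+\tilde z^{D_3}=\frac{(t+1)(t^3+6t^2+5t+1)}{t^3}.$$
The ratio is not a unit, so the exchange does not belong to $N$.
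\end{remark}

In general we do not compute the critical characters. Instead we use the following lemma, whose first two parts are standard facts about the unit equation \cite{Mas}. Put $M:=2\,\mathrm{genus}(C)-1+|S|\geq 1$.

\begin{lemma}\label{lem:unit}
\begin{enumerate}
\item If $u\ne1$ is a unit, then $\ord_P(u-1)\le M$ for all $P\in C$.
\item Only finitely many nonconstant $x\in K$ have the property that $x$ and $1+x$ are both units.
\item If $D$ is a disk of a seed and $z^D\ne\tilde z^D$, then $|\ord_Pz^D|\le M$ for all $P\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $k=\ord_P(u-1)\geq1$. Then $du/u$ is a nonzero differential with at most simple poles, all in $S$, and it vanishes to order $k-1$ at $P$. Hence $k-1\le2\,\mathrm{genus}(C)-2+|S|$.

(2) Applying (1) to $1+x$, $1+1/x$ and $-x$ shows that the orders of $x$ and $1+x$ are everywhere at most $M$ in absolute value. So there are finitely many possibilities for their divisors. If $x'$ gives the same two divisors as $x$, then $x'=\lambda x$ and $1+\lambda x=\lambda'(1+x)$ for constants $\lambda,\lambda'$. For nonconstant $x$ this forces $\lambda=\lambda'=1$.

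(3) Put $x=z^D$ and $\tilde x=\tilde z^D$. By Lemma \ref{lem:ratio} they have the same order $k$ at $P$, and $u=(1+\tilde x)/(1+x)$ is a unit different from $1$. If $k>0$, then $u-1=(\tilde x-x)/(1+x)$ has order at least $k$, so $k\le M$. If $k<0$, apply the same argument to $1/x$ and $1/\tilde x$, with the unit $ux/\tilde x$.
\end{proof}

We will apply this to seeds that contain two parallel disks.

\begin{definition}
Let $\alpha\in H_2(X)$ and $m\ge2$. An \textbf{$(\alpha,m)$-triple} consists of three disks $E_0,E_1,E_2$ of a seed such that $E_0-E_1=\pm\alpha$ and $|\langle E_0,E_2\rangle|=m$.
\end{definition}

In such a triple $\partial E_0=\partial E_1$. By (\ref{eq:disks}), the three disks remain an $(\alpha,m)$-triple if we mutate at $E_2$, or at both $E_0$ and $E_1$. Each of these operations changes the sign of $\langle E_0,E_2\rangle$, so we may assume that $\langle E_0,E_2\rangle=-m$. A \textbf{round} then consists of mutating at $E_0$, $E_1$ and $E_2$, in this order. Rounds can be repeated indefinitely, and they lead to the following recurrence.

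\begin{lemma}\label{lem:rec}
Let $m\ge2$, and let $(p_n,r_n)_{n\ge1}$ be real numbers with
$$p_n+p_{n+1}=m f(r_n),\qquad r_n+r_{n+1}=2m f(p_{n+1}).$$
Then $p_n$ takes infinitely many values in each of the following cases:
\begin{enumerate}
\item $f(x)=\log(1+e^x)$;
\item $f(x)=[x]_+$ and $(p_1,r_1)\in\mathbb Z^2\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p_n$ takes finitely many values. Then so does $r_n$. In the first case this holds because $f$ is injective. In the second case the first equation bounds the integers $r_n$ from above, and the second then bounds them from below. The recurrence is invertible, so the sequence $(p_n,r_n)$ is periodic.

We sum over a period and use $f(x)\ge[x]_+$:
$$\sum f(p_n)\ \ge\ \sum p_n=\frac m2\sum f(r_n)\ \ge\ \frac m2\sum r_n=\frac{m^2}{2}\sum f(p_n)\ \geq\ 0.$$
Since $m^2/2>1$, all these sums vanish. In the first case this contradicts $f>0$. In the second case it gives $p_n=r_n=0$ for all $n$, which was excluded.
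\end{proof}

\begin{lemma}\label{lem:triple}
Every Weyl orbit of roots contains a root $\alpha$ for which there are $(\alpha,m)$-triples with $m$ arbitrarily large.
\end{lemma}

\begin{proof}
Two disks of a seed with the same boundary class, together with an annulus in $L$ between them, form a Lagrangian sphere once the two corners are rounded. So their difference is a root. We first find one triple for each orbit, by applying (\ref{eq:disks}) to the initial seeds.

In degrees $7$ and $8$, mutate at the disk with boundary $(1,1)$. The new seed has two disks with boundary $(-1,-1)$ and one with boundary $(1,3)$. They form a triple with $m=2$.

In degrees at most $5$, mutation at a disk with boundary $(1,0)$ sends $(a,1)$ to $(a+1,1)$ and fixes $(0,-1)$. Mutate at two such disks in degrees $4$ and $5$, and at three of them in degrees $1$, $2$ and $3$. This produces a disk with boundary $(2,1)$. With two of the disks with boundary $(0,-1)$, it forms a triple with $m=2$.

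In degree $6$, mutate at $D_1$, $D_5$ and $D_2$, in this order. The six boundaries become
$$(0,-1),\ (0,-1),\ (-1,1),\ (0,-1),\ (-1,1),\ (2,1).$$
The disks numbered $1,4,6$ form a triple with $m=2$, and those numbered $3,5,6$ form a triple with $m=3$. In terms of the initial seed, their roots are
$$D_1+D_4=\beta_2+\beta_5-\beta_1-\beta_4,\qquad D_1+D_3+D_5=\beta_2+\beta_4+\beta_6-\beta_1-\beta_3-\beta_5 .$$
The $\beta_j$ are dual to the six toric divisors, which are the exceptional classes and are permuted by the Weyl group. The first root is orthogonal to two of them and the second to none. So the two roots lie in different orbits.

It remains to increase $m$. Take one of these triples and a fourth disk $E_3$ of the same seed, and perform rounds. In the $n$-th round, let $p_n=\langle E_0,E_3\rangle$ just before the mutation at $E_0$, and let $r_n=\langle E_2,E_3\rangle$ just before the mutation at $E_2$. By (\ref{eq:disks}),
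$$p_n+p_{n+1}=m[r_n]_+,\qquad r_n+r_{n+1}=2m[p_{n+1}]_+ .$$
Also $(p_1,r_1)\ne(0,0)$, since $\partial E_0$ and $\partial E_2$ are independent and $\partial E_3\ne0$. By Lemma \ref{lem:rec}, $|p_n|$ is unbounded. Whenever $|p_n|\geq2$, the disks $E_0,E_1,E_3$ at the start of the $n$-th round form an $(\alpha,|p_n|)$-triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha$ be a root as in Lemma \ref{lem:triple}. We claim that every $g\in N$ fixes $\alpha$. Suppose that $g_*\alpha\ne\alpha$, and choose $\xi$ with
$$\xi(\alpha)\ne0,\qquad \xi(g_*\alpha)\ne\xi(\alpha).$$
This determines $z$, $\tilde z$, $C$ and $M$. Now choose an $(\alpha,m)$-triple with $m>2M$, and perform rounds. Let $a_n=z^{E_0}$ and $b_n=z^{E_1}$ at the start of the $n$-th round, and let $c_n=z^{E_2}$ just before the mutation at $E_2$ in that round. Formulas (\ref{eq:disks}) and (\ref{eq:char}) give
\begin{align}
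a_na_{n+1}=b_nb_{n+1}&=(1+c_n)^m,\label{eq:a}\\
c_nc_{n+1}&=\big((1+a_{n+1})(1+b_{n+1})\big)^m.\label{eq:c}
\end{align}
Define $\tilde a_n,\tilde b_n$ in the same way from $\tilde z$. Then $a_n/b_n=t^{\pm\xi(\alpha)}$ and $\tilde a_n/\tilde b_n=t^{\pm\xi(g_*\alpha)}$, with the same sign. Hence $a_n\ne\tilde a_n$ or $b_n\ne\tilde b_n$.

Let $P\notin S$. Since $a_n/b_n$ is a unit, Lemma \ref{lem:unit}(3) gives
$$|\ord_Pa_n|=|\ord_Pb_n|\le M\qquad\text{for all }n.$$
By (\ref{eq:a}), $m\,|\ord_P(1+c_n)|\le2M<m$. So $1+c_n$ is a unit, and Lemma \ref{lem:unit}(1) gives $0\le\ord_Pc_n\le M$. By (\ref{eq:c}), $\ord_P(c_nc_{n+1})$ is a multiple of $m$ between $0$ and $2M$, so it is zero.

Thus $(1+a_n)(1+b_n)$ is a unit for $n\ge2$. If one of $a_n,b_n$ had a pole at $P$, then so would the other, and so would this product. Hence both are regular outside $S$, and $1+a_n$ and $1+b_n$ are units. The right side of (\ref{eq:a}) is a unit, so the regular functions $a_n$ and $b_n$ are also units for $n\ge2$.

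The ratio $a_n/b_n=t^{\pm\xi(\alpha)}$ is nonconstant. So for each $n\geq2$, at least one of $a_n,b_n$ belongs to the finite set of Lemma \ref{lem:unit}(2). It follows that the sequence $a_n$ takes only finitely many values in $K$.

On the other hand, at $t=1$ we have $a_n(1)=b_n(1)>0$ and $c_n(1)>0$. By (\ref{eq:a}) and (\ref{eq:c}), the numbers $p_n=\log a_n(1)$ and $r_n=\log c_n(1)$ satisfy the first case of Lemma \ref{lem:rec}. So $a_n(1)$ takes infinitely many values. This contradiction proves the claim.

The subgroup $N$ is normal and $\Symp(X)$ surjects onto the Weyl group. Therefore every element of $N$ fixes the whole orbit of $\alpha$, and by Lemma \ref{lem:triple} it fixes every root. An element of the Weyl group that fixes every root is the identity. Hence $N$ acts trivially on $H_2(X)$.

Finally, suppose that $g$ acts nontrivially on $H_2(X)$. Then $g\notin N$, so there is an autonomous $H$ for which $d_n:=d(\varphi_H^n,g\varphi_H^ng^{-1})$ is not $o(n)$. The sequence $d_n$ is subadditive because $d$ is bi-invariant. Hence $c:=\inf_nd_n/n=\lim_nd_n/n$ is positive.
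\end{proof}

\end{document}
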